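# Partially overcoherent isocrystals: a short proof of Caro's equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a closed subscheme of the special fibre of a smooth separated formal scheme, $T$ a divisor of that fibre, and suppose $Y=X\setminus T$ smooth. Caro proved that overconvergent isocrystals on $(Y,X)$ are equivalent to overcoherent isocrystals, with no Frobenius structure and no hypothesis on $X$. We deduce this from the case of smooth $X$ by a single descent. The descended module is the image of a direct image from an alteration. The proof uses neither holonomicity nor the full faithfulness and extension theorems of Tsuzuki and Kedlaya.

**Contents.** Introduction. Notation and reminders. 1. Preliminaries. 2. Descent along an alteration. 3. The equivalence. 4. Applications.

## Introduction

Fix a complete discrete valuation ring $\mathcal V$ of mixed characteristic $(0,p)$, with fraction field $K$ and perfect residue field $k$. Let $\mathcal P$ be a smooth separated formal $\mathcal V$-scheme, $T$ a divisor of its special fibre $P$, and $X\subset P$ a closed subscheme such that $Y=X\setminus T$ is smooth. Put $\mathfrak U=\mathcal P\setminus T$.

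For smooth $X$, Caro [C09] constructed a fully faithful functor $\mathrm{sp}_+$ from $\mathrm{Isoc}^\dagger(Y,X/K)$ to coherent $\mathcal D^\dagger_{\mathcal P}({}^\dagger T)_{\mathbb Q}$-modules. For arbitrary $X$, consider the coherent modules $\mathcal E$ supported on $X$ whose restriction to $\mathfrak U$ is $\mathrm{sp}_+$ of a convergent isocrystal on $Y$. Three full subcategories are defined by overcoherence conditions:

- $\mathrm{Isoc}^{**}(\mathcal P,T,X/K)$: the module $\mathcal E$ is overcoherent;
- $\mathrm{Isoc}^{*}(\mathcal P,T,X/K)$: its dual $\mathbb D_T\mathcal E$ is overcoherent;
- $\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K)$: both are.

The main theorem of [C11] (4.2.2, with 3.5.9) says that these categories coincide and that there is a canonical equivalence
$$\mathrm{sp}_{X\hookrightarrow\mathcal P,T,+}:\ \mathrm{Isoc}^\dagger(Y,X/K)\ \cong\ \mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K).$$
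We reprove it as Theorem 3.2.3.

Caro takes an alteration $a:X'\to X$ with $X'$ smooth, and first constructs the equivalence outside a larger divisor $\widetilde T$, where $a$ is finite étale. He then returns from $\widetilde T$ to $T$ by the intermediate extension $\mathrm{Im}(\mathbb D_T\mathbb D_{\widetilde T}\mathcal H\to\mathcal H)$. This return requires a theory of holonomicity without Frobenius [C11, §1]. It also uses the Tsuzuki–Kedlaya full faithfulness theorem ([T, 4.1.1], [K07, 5.2.1]), its analogue for $\mathcal D$-modules, and Kedlaya's extension theorem [K07, 5.3.7]. Independence of choices is checked at each of the two stages.

Liu's recent work over Laurent series fields [Li, §3.4] largely follows Caro. Abe and Lazda [AL] have a different, global construction, but their finiteness and comparison theorems concern isocrystals of Frobenius type.

Our observation is that the required extension of $\mathcal H$ is simply
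$$\mathrm{Im}\,(\mathcal H^0a_+\mathcal E'\to\mathcal H),$$
where $\mathcal E'$ is the isocrystal on $X'$. This is an image of overcoherent modules, so it is overcoherent, and none of the tools just listed is needed.

The following ideas are taken from [C11]: reducing to smooth $X$ by the theorems of de Jong and Shiho, descending by direct images over the étale locus, and testing morphisms outside $T$. No result of that paper is assumed.

The first section contains two elementary lemmas on convergent isocrystals. In the second we identify both $\mathrm{Isoc}^\dagger$ and $\mathrm{Isoc}^{**}$ with one category of descent data. In the third we characterize the resulting functor without reference to $a$, and we treat duality by a second use of the image above. The last section recovers independence of the embedding and the full faithfulness theorem with Frobenius structure of [C11].

## Notation and reminders

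Varieties and formal schemes are separated and of finite type.

A *frame* is a triple $\mathbf X=(\mathcal P,T,X)$ as in the introduction. It is *integral* if $X$ is integral and $Y\neq\emptyset$. It is *smooth* if it is integral and $X$ is smooth.

A morphism $\theta:\mathbf X'\to\mathbf X$ is a smooth morphism $f:\mathcal P'\to\mathcal P$ with $f(X')\subset X$ and $f^{-1}T\subset T'$. It is *proper* if $f$ is proper and $T'=f^{-1}T$. We put
$$\mathbf X^\circ=(\mathfrak U,\emptyset,Y),\qquad \mathsf A(\mathbf X)=\mathrm{Isoc}^\dagger(Y,X/K),\qquad \mathsf B(\mathbf X)=\mathrm{Isoc}^{**}(\mathcal P,T,X/K).$$

Restriction to $\mathbf X^\circ$ is written $M\mapsto M^\circ$. A morphism $M^\circ\to N^\circ$ *extends* if it is the restriction of a morphism $M\to N$. "Coherent on $\mathbf X$" and "overcoherent on $\mathbf X$" refer to the ring $\mathcal D^\dagger_{\mathcal P}({}^\dagger T)_{\mathbb Q}$.

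We use the following results. All of them are also inputs of [C11].

**(R1) Coherence** [B96, 4.3.10–12]. A coherent module on $\mathbf X$ which vanishes on $\mathfrak U$ is zero. Hence the following can be checked on $\mathfrak U$ for coherent modules: equality of morphisms, exactness, and inclusion between coherent submodules. For a divisor $H\supset T$, the extension of scalars $\mathcal E\mapsto\mathcal E({}^\dagger H)$ to $\mathcal D^\dagger_{\mathcal P}({}^\dagger H)_{\mathbb Q}$ is exact. We also write $({}^\dagger H)$ for localization along an inverse image of $H$.

**(R2) Overcoherence** [C04, §§2.2, 3.1]. A bounded coherent complex $\mathcal E$ is *overcoherent* if, for every smooth $g:\mathcal Q\to\mathcal P$ and every divisor $H\supset g^{-1}T$, the complex $(g^*\mathcal E)({}^\dagger H)$ is coherent over $\mathcal D^\dagger_{\mathcal Q}({}^\dagger g^{-1}T)_{\mathbb Q}$.

Overcoherence passes to cohomology sheaves and direct summands, and to kernels, images and cokernels of morphisms of overcoherent modules. It is preserved by local cohomology, extraordinary inverse images and proper direct images. If $\mathcal E$ is overcoherent on $\mathbf X$ and $H\supset T$, then $\mathcal E({}^\dagger H)$ is overcoherent both on $\mathbf X$ and on $(\mathcal P,H,X)$.

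Let $D(\mathbf X)$ be the category of overcoherent complexes supported on $X$. The functors
$$\theta^!=\mathbb R\underline\Gamma^\dagger_{X'}\circ({}^\dagger T')\circ f^!:\ D(\mathbf X)\to D(\mathbf X')$$
are transitive in $\theta$. For proper $\theta$ we have $\theta_+=f_+:D(\mathbf X')\to D(\mathbf X)$. Both functors commute with $({}^\dagger H)$, compatibly with the map $\mathrm{id}\to({}^\dagger H)$.

**(R3) Adjunction and duality** ([V00], [V04], [NH], [C06a, §1.2]). For proper $\theta$, the functor $\theta_+$ is left adjoint to $\theta^!$, compatibly with restriction to open subsets of $\mathcal P$. The functor $\mathbb D_T$ preserves bounded coherent complexes and satisfies $\mathbb D_T\mathbb D_T\simeq\mathrm{id}$. It commutes with proper direct images, and $\mathbb D_H\circ({}^\dagger H)\simeq({}^\dagger H)\circ\mathbb D_T$.

**(R4) The smooth case** ([C09, §§2.5, 4], [C06b, 6.1.4]). For smooth $\mathbf X$, the functor $\mathrm{sp}_+:\mathsf A(\mathbf X)\to\mathsf B(\mathbf X)$ is an equivalence, and $\mathbb D_T$ preserves $\mathsf B(\mathbf X)$. For morphisms of smooth frames there are transitive isomorphisms
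$$\mathrm{sp}_+\circ\theta^*\simeq\theta^![\dim X-\dim X']\circ\mathrm{sp}_+ .$$

Locally, lift $X$ to $u:\mathfrak X\hookrightarrow\mathcal P$. By the Berthelot–Kashiwara theorem [B02, 5.3.3], $u_+$ and $u^!$ identify coherent modules on $\mathfrak X$ with coherent modules supported on $X$. Membership in $\mathsf B(\mathbf X)$ is the local condition that $u^!\mathcal E$ be coherent over $\mathcal O_{\mathfrak X}({}^\dagger T)_{\mathbb Q}$. For compatible lifts, the displayed isomorphism identifies both sides with the ordinary inverse image of a module with connection, which accounts for its transitivity.

**(R5) Isocrystals** [LS]. Let $Y$ be open in a variety $X$, with no smoothness assumption. The objects of $\mathrm{Isoc}^\dagger(Y,X/K)$ are locally free of finite rank. They form a rigid tensor category, and inverse images are tensor functors. Restriction to convergent isocrystals on $Y$ is faithful. The category is the product of the $\mathrm{Isoc}^\dagger(Y_r,X_r/K)$, where the $Y_r$ are the reduced connected components of $Y$ and the $X_r$ their reduced closures.

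Call $a:(Y',X')\to(Y,X)$ a *proper cover* if $X'\to X$ is proper, $Y'=a^{-1}Y$ and $a(Y')=Y$. Shiho's theorem ([S, 7.3]; see also [La, §§4–5]) states that $a^*$ then identifies $\mathrm{Isoc}^\dagger(Y,X/K)$ with the category of isocrystals on $(Y',X')$ equipped with a descent datum on $(Y'\times_YY',X'\times_XX')$. In particular $a^*$ is faithful. The case $X=Y$ is included.

**(R6) Alterations** [dJ, 4.1]. Every integral variety over $k$ receives a proper, surjective, generically finite étale morphism from a smooth integral quasi-projective variety.

## 1. Preliminaries

### 1.1. Integral frames and alterations

**1.1.1. Reduction to integral frames.** Let $\mathbf X_r=(\mathcal P,T,X_r)$, with the $X_r$ as in (R5). For $\mathcal E\in\mathsf B(\mathbf X)$, the morphism of overcoherent complexes
$$\textstyle\bigoplus_r\mathbb R\underline\Gamma^\dagger_{X_r}\mathcal E\to\mathcal E$$
is an isomorphism on $\mathfrak U$, hence an isomorphism by (R1). Morphisms between objects belonging to different components vanish on $\mathfrak U$, hence vanish. So $\mathsf B(\mathbf X)=\prod_r\mathsf B(\mathbf X_r)$, and the same holds for $\mathsf A$.

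All constructions can therefore be made component by component. *Until Theorem 3.2.3, frames are integral.*

**1.1.2. Inverse images.** On $\mathsf B(\mathbf X)$ put $\theta^*=\theta^![\dim X-\dim X']$. The complex $\theta^*\mathcal E$ is overcoherent, and its restriction lies in $\mathsf B(\mathbf X'^\circ)$ by (R4). By (R1) it is a module, so it lies in $\mathsf B(\mathbf X')$.

*For smooth frames we now identify $\mathsf A$ with $\mathsf B$*, compatibly with inverse images. In particular, for any $\mathbf X$, both $\mathsf A(\mathbf X)$ and $\mathsf B(\mathbf X)$ map faithfully to $\mathsf B(\mathbf X^\circ)$, the category of convergent isocrystals on $Y$.

**1.1.3. Alterations.** Let $Z\subset P$ be an integral closed subscheme not contained in $T$. Choose $Z'\to Z$ as in (R6) and an immersion $Z'\hookrightarrow\mathbb P^N_k$. The immersion $Z'\hookrightarrow\mathbb P^N_P$ is proper, hence closed. With the inverse image $T'$ of $T$, we get a smooth frame $(\widehat{\mathbb P}^N_{\mathcal P},T',Z')$. For $Z=X$, we call the resulting proper morphism $a:\mathbf X'\to\mathbf X$ an *alteration*.

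Let also $\theta:\mathbf Z=(\mathcal Q,S,Z)\to\mathbf X$ be a morphism. Work in $\mathcal P'\times_{\mathcal P}\mathcal Q$ with the inverse image of $S$. Apply the same construction to each irreducible component of $X'\times_XZ$ not contained in that divisor. This gives finitely many smooth frames and morphisms
$$p_\lambda:\mathbf W_\lambda\to\mathbf X',\qquad q_\lambda:\mathbf W_\lambda\to\mathbf Z,\qquad ap_\lambda=\theta q_\lambda,$$
with $q_\lambda$ proper. As a pair, $\coprod W_\lambda$ is a proper cover of $X'\times_XZ$, and hence of $Z$.

### 1.2. Convergent isocrystals

The two lemmas below are standard. Compare [C11, 3.1.15 and the proof of 3.3.1].

**Lemma 1.2.1.** *Let $G\in\mathsf B(\mathbf X^\circ)$, and let $H$ be a divisor of $U$ not containing $Y$.*

1. *A coherent submodule or quotient of $G$ lies in $\mathsf B(\mathbf X^\circ)$. It is zero if it vanishes outside $H$.*
2. *The map $G\to G({}^\dagger H)$ is injective. Every morphism $G_1\to G({}^\dagger H)$ with $G_1\in\mathsf B(\mathbf X^\circ)$ factors through $G$.*

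*Proof.* The first assertion is local. By the Berthelot–Kashiwara theorem we may take $Y=U$ affine. The global sections of a coherent submodule of $G$ are then finite over the noetherian ring $\Gamma(\mathfrak U,\mathcal O_{\mathfrak U,\mathbb Q})$. A coherent $\mathcal D^\dagger_{\mathfrak U,\mathbb Q}$-module with this property is $\mathcal O_{\mathfrak U,\mathbb Q}$-coherent [C06a, 2.2.13]. So the submodule and its quotient are isocrystals. An isocrystal on the connected variety $Y$ has constant rank, which finishes (1).

Since $G$ is overcoherent, $G({}^\dagger H)$ is $\mathcal D^\dagger_{\mathfrak U,\mathbb Q}$-coherent. For (2), apply (1) to the kernel of $G\to G({}^\dagger H)$, and then to the image of $G_1\to G({}^\dagger H)/G$. ∎

**Lemma 1.2.2.** *Let $\theta:\mathbf X'^\circ\to\mathbf X^\circ$ be proper, with $Y'\to Y$ finite étale. Then $\theta_+$ maps $\mathsf B(\mathbf X'^\circ)$ to $\mathsf B(\mathbf X^\circ)$.*

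*Proof.* We may take $\mathfrak U$ affine. Lift $Y$ to $u:\mathfrak Y\hookrightarrow\mathfrak U$, and $Y'\to Y$ to a finite étale morphism $b:\mathfrak Y'\to\mathfrak Y$. As $f$ is smooth and $Y'$ is affine, there is a lift $u':\mathfrak Y'\hookrightarrow\mathfrak U'$ with $fu'=ub$. Then $f_+u'_+\simeq u_+b_+$, and $b_+=b_*$ preserves $\mathcal O_{\mathbb Q}$-coherence. ∎

## 2. Descent along an alteration

### 2.1. Descent data

**Notation 2.1.1.** Fix an alteration $a:\mathbf X'\to\mathbf X$. Take $(\mathbf W_\lambda,p_\lambda,q_\lambda)$ from 1.1.3 with $\theta=a$, and put $c_\lambda=ap_\lambda=aq_\lambda$. These morphisms are proper, and $a^*=a^!$.

Each $W_\lambda\to X$ is either non-dominant or generically finite étale. Choose a dense affine open $\widetilde{\mathfrak U}\subset\mathfrak U$ meeting $Y$, so small that $X'$ and all the $W_\lambda$ are finite étale (possibly empty) over $\widetilde Y=Y\cap\widetilde U$. Since $P$ is smooth and separated, $P\setminus\widetilde U$ is the support of a divisor $\widetilde T\supset T$. Put $\widetilde{\mathbf X}=(\mathcal P,\widetilde T,X)$.

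Let $\mathcal E'\in\mathsf B(\mathbf X')$. By 1.2.2, the complexes $a_+\mathcal E'$ and $c_{\lambda+}p_\lambda^!\mathcal E'$ restrict on $\widetilde{\mathfrak U}$ to isocrystals on $\widetilde Y$. No shift occurs, because a $W_\lambda$ which is non-empty over $\widetilde Y$ has dimension $\dim X$. By (R1) and (R2),
$$(a_+\mathcal E')({}^\dagger\widetilde T)\ \text{ and }\ (c_{\lambda+}p_\lambda^!\mathcal E')({}^\dagger\widetilde T)\ \text{ are modules, overcoherent on }\mathbf X\text{ and on }\widetilde{\mathbf X}.\tag{2.1.1.1}$$

**Definition 2.1.2.** An object of $\mathsf{Desc}$ is a triple $(G,\mathcal E',\rho)$, with $G\in\mathsf B(\mathbf X^\circ)$, $\mathcal E'\in\mathsf B(\mathbf X')$ and $\rho:\mathcal E'^\circ\xrightarrow{\sim}a^*G$. We require that each $(q_\lambda^*\rho)^{-1}\circ p_\lambda^*\rho$ extend to a morphism
$$\epsilon_\lambda:p_\lambda^*\mathcal E'\to q_\lambda^*\mathcal E'.$$
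By (R1), $\epsilon_\lambda$ is unique and is an isomorphism. A morphism of triples is a map $\varphi:G_1\to G_2$ such that $\rho_2^{-1}\circ a^*\varphi\circ\rho_1$ extends.

By transitivity of inverse images, $M\mapsto(M^\circ,a^*M,\mathrm{can})$ defines faithful functors
$$\mathsf A(\mathbf X)\longrightarrow\mathsf{Desc}\longleftarrow\mathsf B(\mathbf X).$$
We show that both are equivalences.

### 2.2. The overconvergent case

This case is a restatement of Shiho's theorem. The first lemma and its proof are those of [C11, 2.1.1].

**Lemma 2.2.1.** *Let $g$ be a proper cover of a pair $(V,Z)$, and let $E_1,E_2\in\mathrm{Isoc}^\dagger(V,Z/K)$. A morphism $\varphi$ between their convergent restrictions extends if $g^*\varphi$ does.*

*Proof.* The extension of $g^*\varphi$ respects the descent data, because this holds after restriction and restriction is faithful. It therefore descends to some $\psi:E_1\to E_2$. Then $g^*(\psi^\circ)=g^*\varphi$, so $\psi^\circ=\varphi$. ∎

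**Proposition 2.2.2.** *The functor $\mathsf A(\mathbf X)\to\mathsf{Desc}$ is an equivalence.*

*Proof.* It is full by 2.2.1. Given $(G,\mathcal E',\rho)$, view $\mathcal E'$ as an overconvergent isocrystal.

Consider the isomorphism $(\mathrm{pr}_2^*\rho)^{-1}\circ\mathrm{pr}_1^*\rho$ on $Y'\times_YY'$. It and its inverse extend after pullback to $\coprod W_\lambda$. By 2.2.1 they extend to $X'\times_XX'$. The cocycle condition holds by faithfulness of restriction.

Thus $\mathcal E'$ descends to an object $E\in\mathsf A(\mathbf X)$. By construction $\rho:a^*E^\circ\to a^*G$ respects the descent data for $Y'\to Y$, so it descends to an isomorphism $E^\circ\simeq G$. ∎

### 2.3. The overcoherent case

The next lemma replaces the intermediate extension.

**Lemma 2.3.1.** *Let $\mathcal H$ be an overcoherent module on $\mathbf X$, with an identification $\mathcal H^\circ=G({}^\dagger\widetilde T)$ for some $G\in\mathsf B(\mathbf X^\circ)$. Let $\mathcal E'\in\mathsf B(\mathbf X')$, and let $\psi:a_+\mathcal E'\to\mathcal H$ be surjective over $\widetilde{\mathfrak U}$. Put*
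$$\mathcal E=\mathrm{Im}\,(\mathcal H^0a_+\mathcal E'\to\mathcal H).$$
*Then $\mathcal E^\circ=G$ inside $\mathcal H^\circ$, and $\mathcal E\in\mathsf B(\mathbf X)$. Moreover $a^!\mathcal E$ is a submodule of $a^!\mathcal H$, and the adjoint $\psi^\flat:\mathcal E'\to a^!\mathcal H$ factors through it.*

*Proof.* We have $a^!\mathcal H^\circ=(a^!G)({}^\dagger\widetilde T)$. By 1.2.1(2) on $\mathbf X'^\circ$, this module contains $a^!G$, and $(\psi^\flat)^\circ$ factors through $a^!G$. By adjunction $\psi^\circ$ factors through $G$, so $\mathcal E^\circ\subset G$.

The quotient $G/\mathcal E^\circ$ vanishes on $\widetilde{\mathfrak U}$, so it is zero by 1.2.1(1). The module $\mathcal E$ is overcoherent by (R2), and is supported on $X$ by (R1). Hence $\mathcal E\in\mathsf B(\mathbf X)$.

The complexes $a^!\mathcal E$ and $a^!\mathcal H$ are coherent on $\mathbf X'$. The last assertions hold on $\mathbf X'^\circ$ by the first paragraph, hence everywhere by (R1). ∎

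**Lemma 2.3.2.** *Let $(G,\mathcal E',\rho)\in\mathsf{Desc}$, and let $t:(a_+\mathcal E')^\circ\to G$ be adjoint to $\rho$. Put $\mathcal K=\bigoplus_\lambda c_{\lambda+}p_\lambda^!\mathcal E'$. There is a morphism $\delta:\mathcal K\to a_+\mathcal E'$ in $D(\mathbf X)$ such that, over $\widetilde{\mathfrak U}$, the sequence*
$$\mathcal K\xrightarrow{\ \delta\ }a_+\mathcal E'\xrightarrow{\ t\ }G\to0$$
*is exact.*

*Proof.* Let $\eta:\mathcal E'\to a^!a_+\mathcal E'$ be the unit. Shift $\epsilon_\lambda$ to a map $p_\lambda^!\mathcal E'\to q_\lambda^!\mathcal E'$. Define the component $\delta_\lambda$ as the adjoint of
$$p_\lambda^!\eta-q_\lambda^!\eta\circ\epsilon_\lambda:\ p_\lambda^!\mathcal E'\longrightarrow c_\lambda^!a_+\mathcal E'.$$

Now work over $\widetilde{\mathfrak U}$, where all three terms are isocrystals on $\widetilde Y$. Let $F$ be another isocrystal on $\widetilde Y$, and let $h:a_+\mathcal E'\to F$ be a morphism. Its adjoint is $s\circ\rho$ for a unique $s:a^*G\to a^*F$. The adjoint of $h\delta_\lambda$ is
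$$p_\lambda^*(s\rho)-q_\lambda^*(s\rho)\circ\epsilon_\lambda=(p_\lambda^*s-q_\lambda^*s)\circ p_\lambda^*\rho .$$

Pullback along the proper cover $\coprod W_\lambda\to X'\times_XX'$ is faithful. So $h\delta=0$ if and only if $\mathrm{pr}_1^*s=\mathrm{pr}_2^*s$. By descent, this means that $s=a^*\varphi$ for a unique $\varphi:G\to F$, that is, $h=\varphi t$.

Thus $t$ is a cokernel of $\delta$ in the category of isocrystals. By 1.2.1(1) it is also the cokernel as a module. ∎

**Proposition 2.3.3.** *The functor $\mathsf B(\mathbf X)\to\mathsf{Desc}$ is an equivalence.*

*Proof.* I) *Essential surjectivity.* Keep the notation of 2.3.2 and put
$$\mathcal H=\mathrm{Coker}\big(\mathcal K({}^\dagger\widetilde T)\xrightarrow{\ \delta\ }(a_+\mathcal E')({}^\dagger\widetilde T)\big).$$
By (2.1.1.1), this is a module, overcoherent on $\mathbf X$ and on $\widetilde{\mathbf X}$. By 2.3.2, and (R1) applied to the divisor $\widetilde T\cap U$, the map $t$ induces an isomorphism $\mathcal H^\circ\simeq G({}^\dagger\widetilde T)$.

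The natural map $\psi:a_+\mathcal E'\to\mathcal H$ restricts to $t$ followed by the inclusion $G\subset G({}^\dagger\widetilde T)$. In particular it is surjective over $\widetilde{\mathfrak U}$. Lemma 2.3.1 gives $\mathcal E\in\mathsf B(\mathbf X)$ with $\mathcal E^\circ=G$, and a map $\psi^\flat:\mathcal E'\to a^*\mathcal E$ which restricts to $\rho$. This map is an isomorphism by (R1). So $\mathcal E$ gives the prescribed triple.

II) *Fullness.* Let $\mathcal E_1,\mathcal E_2\in\mathsf B(\mathbf X)$. Let $\varphi:\mathcal E_1^\circ\to\mathcal E_2^\circ$ be such that $a^*\varphi$ has an extension $\varphi'$. Consider the maps
$$\tau_i:\mathcal H^0a_+a^*\mathcal E_i\to\mathcal E_i$$
induced by the counit. The map $\tau_1$ is surjective over $\widetilde{\mathfrak U}$ by 2.3.2, hence over $\mathfrak U$ by 1.2.1(1), hence everywhere by (R1).

The map $\tau_2\circ\mathcal H^0a_+(\varphi')$ restricts to $\varphi\circ\tau_1^\circ$. It therefore kills $\ker\tau_1$ on $\mathfrak U$, and so everywhere by (R1). The induced map $\mathcal E_1\to\mathcal E_2$ extends $\varphi$. ∎

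## 3. The equivalence

### 3.1. Construction and canonicity

**Definition 3.1.1.** Let $E\in\mathsf A(\mathbf X)$ and $\mathcal E\in\mathsf B(\mathbf X)$. An isomorphism $\sigma:E^\circ\to\mathcal E^\circ$ is *admissible* if, for every $\theta:\mathbf Z\to\mathbf X$ with $\mathbf Z$ smooth, $\theta^*\sigma$ extends to a map $\theta^*E\to\theta^*\mathcal E$.

**Lemma 3.1.2.** *If $a^*\sigma$ extends for one alteration $a$, then $\sigma$ is admissible.*

*Proof.* Given $\theta$, take the family of 1.1.3. Each $q_\lambda^*\theta^*\sigma=p_\lambda^*a^*\sigma$ extends. As $\mathbf Z$ is smooth, both $\theta^*E$ and $\theta^*\mathcal E$ are overconvergent isocrystals. Apply 2.2.1 to the proper cover $\coprod W_\lambda\to Z$. ∎

**Proposition 3.1.3.** *The data of (R4) extend to equivalences $\mathrm{sp}_+:\mathsf A(\mathbf X)\to\mathsf B(\mathbf X)$ for all $\mathbf X$, with transitive isomorphisms $\mathrm{sp}_+\theta^*\simeq\theta^*\mathrm{sp}_+$. This extension is unique up to unique isomorphism.*

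*Proof.* By 3.1.2, an admissible isomorphism is the same thing as an isomorphism between the images of $E$ and $\mathcal E$ in $\mathsf{Desc}$. By 2.3.3, each $E$ therefore has an admissible pair $(\mathcal E,\sigma)$, unique up to unique isomorphism. Put $\mathrm{sp}_+E=\mathcal E$. Send $\varphi:E_1\to E_2$ to the unique extension of $\sigma_2\varphi^\circ\sigma_1^{-1}$.

This functor is an equivalence by 2.2.2 and 2.3.3, and its definition does not mention the alteration. For smooth $\mathbf X$ we may take the functor of (R4), whose restriction isomorphism is admissible.

Any inverse image of an admissible isomorphism is admissible. Uniqueness of admissible pairs then gives $\mathrm{sp}_+\theta^*\simeq\theta^*\mathrm{sp}_+$. Naturality and transitivity follow from faithfulness of restriction.

Conversely, take any extension of the data of (R4). Its isomorphism for $\mathbf X^\circ\to\mathbf X$ is admissible, by transitivity applied to the two factorizations of $\mathbf Z^\circ\to\mathbf X$ through $\mathbf Z$ and through $\mathbf X^\circ$. This proves uniqueness. ∎

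### 3.2. Stability under duality

We first put the usual trace argument for finite étale covers (compare [T, §5]) in a form that needs only an adjoint.

**Lemma 3.2.1.** *Suppose that $\theta^*:\mathsf A(\mathbf Z)\to\mathsf A(\mathbf Z')$ has a left adjoint $L$. Then every $E\in\mathsf A(\mathbf Z)$ is a direct summand of $L\theta^*E$.*

*Proof.* Write $\mathbf 1$ for the unit objects. Naturally in $F$,
$$\mathrm{Hom}(L\theta^*E,F)=\mathrm{Hom}(\mathbf 1,\theta^*(E^\vee\otimes F))=\mathrm{Hom}(L\mathbf 1\otimes E,F).$$
So $L\theta^*E\simeq L\mathbf 1\otimes E$, and it suffices to show that $\mathbf 1$ is a summand of $R=(L\mathbf 1)^\vee$.

The object $R$ represents the functor $F\mapsto\mathrm{Hom}(\theta^*F,\mathbf 1)$. Let $e:\theta^*R\to\mathbf 1$ be the universal element. Let $u:\mathbf 1\to R$ and $m:R\otimes R\to R$ correspond to $\mathrm{id}_{\mathbf 1}$ and $e\otimes e$. Then $u\ne0$. Also $m\circ(u\otimes\mathrm{id})$ corresponds to $e$, so it is $\mathrm{id}_R$.

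Consequently the composite
$$\mathbf 1\xrightarrow{\ u\ }R\xrightarrow{\ m\ }\mathcal End(R)\xrightarrow{\ \mathrm{tr}\ }\mathbf 1$$
is multiplication by the rank of $R$. This is a positive integer, hence invertible in $K$. ∎

**Proposition 3.2.2.** *The functor $\mathbb D_T$ preserves $\mathsf B(\mathbf X)$.*

*Proof.* Let $\mathcal E\in\mathsf B(\mathbf X)$. Put $\mathcal G=\mathbb D_T\mathcal E$ and $\mathcal G'=\mathbb D_{T'}a^*\mathcal E$. By (R4), $\mathcal G'\in\mathsf B(\mathbf X')$ and $\mathcal G^\circ\in\mathsf B(\mathbf X^\circ)$. By (R1), $\mathcal G$ is a coherent module.

Let $\widetilde a:\widetilde{\mathbf X}'\to\widetilde{\mathbf X}$ be obtained from $a$ by replacing $T$ with $\widetilde T$. By 1.2.2, (R1) and (R2), $\widetilde a_+$ maps $\mathsf B(\widetilde{\mathbf X}')$ to $\mathsf B(\widetilde{\mathbf X})$. It is left adjoint to $\widetilde a^*$. Through the equivalences of 3.1.3, Lemma 3.2.1 shows that $\mathcal E({}^\dagger\widetilde T)$ is a summand of
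$$\widetilde a_+\widetilde a^*\big(\mathcal E({}^\dagger\widetilde T)\big)\simeq(a_+a^*\mathcal E)({}^\dagger\widetilde T).$$

Apply $\mathbb D_{\widetilde T}$. By (R3), $\mathcal H:=\mathcal G({}^\dagger\widetilde T)$ is a summand of $(a_+\mathcal G')({}^\dagger\widetilde T)$. Hence $\mathcal H$ is overcoherent on $\mathbf X$, and the projection gives a map $\psi:a_+\mathcal G'\to\mathcal H$ which is surjective over $\widetilde{\mathfrak U}$.

Lemma 2.3.1 yields a submodule $\mathcal G_1\subset\mathcal H$ in $\mathsf B(\mathbf X)$ with $\mathcal G_1^\circ=\mathcal G^\circ$. By (R1), the map of coherent modules $\mathcal G\to\mathcal H$ is injective with image $\mathcal G_1$. ∎

**Theorem 3.2.3 (Caro).** *Let $\mathcal P$ be a smooth separated formal $\mathcal V$-scheme, $T$ a divisor of $P$, and $X\subset P$ a closed subscheme with $Y=X\setminus T$ smooth. Then*
$$\mathrm{Isoc}^{*}(\mathcal P,T,X/K)=\mathrm{Isoc}^{**}(\mathcal P,T,X/K)=\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K),$$
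*and this category is stable under $\mathbb D_T$. There is a canonical equivalence*
$$\mathrm{sp}_{X\hookrightarrow\mathcal P,T,+}:\ \mathrm{Isoc}^\dagger(Y,X/K)\ \cong\ \mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K).$$
*These equivalences extend those of the smooth case and commute transitively with inverse images by morphisms of frames. These properties determine them up to unique isomorphism.*

*Proof.* By 1.1.1, Propositions 3.1.3 and 3.2.2 hold for all frames. The second gives $\mathrm{Isoc}^{**}=\mathrm{Isoc}^{\dagger\dagger}\subset\mathrm{Isoc}^*$.

If $\mathcal E\in\mathrm{Isoc}^*$, then $\mathbb D_T\mathcal E\in\mathrm{Isoc}^{**}$ by (R4) and (R1). Hence $\mathcal E\simeq\mathbb D_T\mathbb D_T\mathcal E$ lies in $\mathrm{Isoc}^{**}$ by 3.2.2. The remaining assertions are 3.1.3. ∎

## 4. Applications

### 4.1. Independence of the embedding

**Corollary 4.1.1** (cf. [C11, §5.4]). *Up to canonical equivalence, the category $\mathrm{Isoc}^{\dagger\dagger}(\mathcal P,T,X/K)$ and the functor $\mathrm{sp}_+$ depend only on $(Y,X)$. One therefore has*
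$$\mathrm{sp}_{(Y,X),+}:\ \mathrm{Isoc}^\dagger(Y,X/K)\cong\mathrm{Isoc}^{\dagger\dagger}(Y,X/K).$$

*Proof.* Two frames on $(Y,X)$ receive projections from the frame
$$(\mathcal P_1\times\mathcal P_2,\ T_1\times P_2+P_1\times T_2,\ X).$$
By 3.2.3, the inverse images along these projections correspond under $\mathrm{sp}_+$ to the identity of $\mathrm{Isoc}^\dagger(Y,X/K)$. They are therefore equivalences, and the resulting comparisons are transitive. ∎

### 4.2. Full faithfulness with Frobenius structure

For completeness we include the other theorem announced in [C11], with essentially Caro's argument. It is not used above. Fix a lift to $\mathcal V$ of a power of Frobenius.

**Corollary 4.2.1** ([C11, 2.2.1]). *For any open subset $Y$ of a variety $X$, the functor $F\text{-}\mathrm{Isoc}^\dagger(Y,X/K)\to F\text{-}\mathrm{Isoc}^\dagger(Y,Y/K)$ is fully faithful.*

*Proof.* For smooth $X$ with $Y$ dense, this is Kedlaya's theorem [K08, 4.2.1]. In general, (R6) gives a proper cover $g$ of $(Y,X)$ by such a pair. If $\varphi$ is a morphism between the restrictions of two $F$-isocrystals, then $g^*\varphi$ extends, so $\varphi$ extends by 2.2.1. By faithfulness of restriction, the extension is unique and commutes with Frobenius. ∎
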